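\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mod}{\mathrm{Mod}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}

\title[Special families of cubic threefolds]{Special families of cubic threefolds via intermediate Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
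A very general cubic threefold is not stably rational, but some smooth cubic threefolds are. We study how large a special family of cubic threefolds can be. The main result is that the very general member of a divisor in the moduli space is not stably rational, provided that the closure of the divisor misses one point of the GIT compactification, namely the cubic with three $D_4$ singularities. No smoothness or transversality is assumed. The proof compares Dehn multitwists across the walls of a fan and ends with a parity count on the graph $K_{3,3}$. We also show that the two loci of cubic threefolds with an involution are the unique largest families whose intermediate Jacobians contain an elliptic curve, respectively an abelian surface.
\end{abstract}

\maketitle

\section*{Introduction}

The intermediate Jacobian governs both the moduli and the birational geometry of a smooth cubic threefold $X$. Clemens and Griffiths \cite{CG} showed that $(JX,\Theta)$ determines $X$, and used it to prove that $X$ is irrational. Voisin \cite{Voi17} proved that $X$ has a decomposition of the diagonal if and only if the minimal class $[\Theta]^4/4!$ is algebraic. She also found subvarieties of codimension at most $3$ in the $10$-dimensional moduli space $\calM$ along which this happens. Engel, de Gaay Fortman and Schreieder \cite{EGFS} proved that the minimal class is not algebraic for very general $X$, so that such an $X$ is not stably rational. On the other hand, Tschinkel and Zhang \cite{TZ} have constructed smooth cubic threefolds which are stably rational.

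Another source of special cubic threefolds is symmetry. An involution of Eckardt type splits an elliptic curve off $JX$ \cite{Rou,CZ}, and an involution of non-Eckardt type splits off an abelian surface \cite{CMZ}. These two families have dimensions $7$ and $6$, while a dimension count in $\calA_5$ predicts $6$ and $4$. They are therefore unlikely intersections in the intermediate Jacobian locus.

In this paper we ask how large a special family can be, in each of the two senses. For the first, the basic question is whether a whole divisor in $\calM$ can consist of stably rational cubics. This cannot be settled by looking at very general points. For comparison, the minimal class is not algebraic at a very general point of $\calA_4$ \cite{EGFS}, but it is algebraic along the Jacobian divisor. An irreducible divisor $D\subset\calM$ is defined by an irreducible homogeneous $\mathrm{SL}_5$-invariant $I$ of cubic forms. We test $I$ on the pencil
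\begin{equation}\label{eqn:pencil}
F_\lambda=x_1x_2x_3+\lambda y_1y_2y_3,\qquad y_3=-(x_1+x_2+x_3+y_1+y_2).
\end{equation}

\begin{theorem}[Stable irrationality along divisors; \S\ref{divisors}]\label{main}
Let $D=\{I=0\}\subset\calM$ be an irreducible divisor. Suppose that the closure of $D$ in the GIT compactification does not contain the cubic
\[x_1x_2x_3+y_1^3+y_2^3=0,\]
or more generally that the polynomial $I(F_\lambda)\in\bC[\lambda]$ has at least two nonzero terms. Then for very general $X\in D$, no odd multiple of the minimal class of $JX$ is algebraic. In particular, $X$ has no decomposition of the diagonal, and is neither stably nor retract rational.
\end{theorem}

For example, consider the level sets of a rational function on the GIT compactification which is regular at the displayed cubic. The very general statement of \cite{EGFS} allows countably many of them to have a component consisting of stably rational cubics. Theorem \ref{main} allows at most one.

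The closest earlier result is \cite[Thm.~1.6]{EGFS}, on matroidal families over a smooth base. It gives the conclusion when $D$ is smooth and transverse to the locus of nine-nodal cubics at some point. Our contribution is to allow arbitrary singularities and tangencies, and also divisors which meet the pencil only at the Segre cubic. Theorem \ref{main} follows from a local criterion (Theorem \ref{local}) whose only hypothesis is a dimension count. Its proof does not use the theorems of \cite{EGFS} or any computer calculation, so it also gives a short proof for the very general cubic threefold.

As in \cite{EGFS}, we start from the monodromy of a hypothetical family of curves of odd class, near the nodal degeneration studied by Gwena \cite{Gwe}. These curves exist only over a cover of the base with uncontrolled branching. We therefore obtain a different system of Dehn multitwists for each cone of an unknown fan. To each system we attach trivectors, using Morita's extension of the Johnson homomorphism \cite{Mor} in the form given by Massuyeau \cite{Mas} and Kawazumi--Kuno \cite{KK}. They are a version of the tropical Ceresa class of Zharkov \cite{Zha} and Corey--Ellenberg--Li \cite{CEL}. The key point is that enough of their coefficients stay unchanged when a wall is crossed. These coefficients then violate a congruence modulo $4$, which is modelled on van Kampen's proof \cite{vK} that $K_{3,3}$ is not planar.

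For families which are special in the Hodge-theoretic sense, we obtain sharp bounds. They characterize the two families studied in \cite{CZ} and \cite{CMZ}.

\begin{theorem}[The largest families with extra endomorphisms; \S\ref{hodge}]\label{mainNL}
Let $Z\subset\calM$ be an irreducible closed subvariety, and let $X\in Z$ be very general.
\begin{enumerate}
\item If $JX$ contains an elliptic curve, then $\dim Z\leq7$. Equality holds if and only if $Z$ is the locus of cubics with an Eckardt type involution.
\item If $JX$ contains an abelian surface, then $\dim Z\leq6$. Equality holds if and only if $Z$ is the locus of cubics with a non-Eckardt type involution.
\item If $JX$ is simple and $\End(JX)\neq\bZ$, then $\dim Z\leq5$.
\end{enumerate}
\end{theorem}

This is an analogue for cubic threefolds of the explicit Noether--Lefschetz theorem of Green \cite{Gre} and Voisin \cite{Voi88}. For special subvarieties of $\calA_5$ contained in the intermediate Jacobian locus, see \cite{Har}.

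Both theorems leave something open. We do not treat the divisors for which $I(F_\lambda)$ is a monomial or zero, and we do not decide whether Voisin's codimension $3$ is optimal. We also do not classify the $5$-dimensional families in Theorem \ref{mainNL}(2).

The paper is organized as follows, and the ground field is $\bC$ throughout. In \S\ref{prelims} we describe the vanishing cycles of the pencil \eqref{eqn:pencil} and prove two lemmas on the lattice they span. In \S\ref{multitwists} we turn these lemmas into a statement about mapping class groups. Theorem \ref{main} is proved in \S\ref{irrationality}. Theorem \ref{mainNL} is proved in \S\ref{hodge}, independently of the earlier sections.

\section{Cubic threefolds with nine nodes}\label{prelims}

In \S\ref{vanishing} we recall how the graph $K_{3,3}$ arises from the pencil \eqref{eqn:pencil}. The parity obstruction is proved in \S\ref{parity}, and the linear algebra needed for wall crossing in \S\ref{linalg}.

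\subsection{The vanishing cycles}\label{vanishing}
For $\lambda\neq0$, the cubic $X_\lambda=V(F_\lambda)$ has nine nodes, at the points where exactly one $x_i$ and one $y_j$ are nonzero. There is no other singular point unless $\lambda=1$. The cubic $X_1$ is the Segre cubic, whose ten nodes are permuted transitively by its automorphisms. In all cases the nodes impose independent conditions on cubics. Thus near $X_\lambda$ the discriminant in $\bP^{34}$ is a normal crossing divisor $\prod u_s=0$, with one local coordinate $u_s$ for each node $s$.

Let $X$ be a nearby smooth cubic, and put $H=H_3(X,\bZ)=H_1(JX,\bZ)$. For a vector $v$ in a symplectic lattice, write $\iota_v$ for contraction with the linear form $(v\cdot{-})$ on the exterior algebra, and put
\[N_v\eta=v\wedge\iota_v\eta .\]
This is a derivation of square zero. Let $v_s\in H$ be the vanishing cycles and put $N_s=N_{v_s}$. We choose the sign of the intersection form so that a loop along which $u_s$ has winding number $w_s$ acts on $H$ by $1+\sum w_sN_s$.

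Let $E$ be the set of edges $ij$ of the complete bipartite graph with vertices $a_1,a_2,a_3$ and $b_1,b_2,b_3$. Let $L$ be the lattice of integral combinations of these vertices with total degree $0$. We use the following known fact (\cite{Gwe}; see also \cite[\S1.3]{EGFS}).

\begin{lemma}\label{lattice}
The vanishing cycles span a primitive isotropic sublattice of $H$. It can be identified with $L$, and nine of the nodes with $E$, so that $v_{ij}=a_i-b_j$ for suitable orientations.
\end{lemma}
\begin{proof}
By equisingularity it suffices to treat any nine nodes of $X_1$. The blow-up of $\bP^3$ in five general points is a small resolution of $X_1$, contracting the ten lines $pq$ which join them. It has $H_3=0$, so $H_3(X_1,\bZ)=H/\langle v_s\rangle$ is torsion-free. Write $\delta_{pq}$ for the vanishing cycles. Their relations are obtained by intersecting divisors with the ten lines, and so are generated by $\sum\delta_{pq}=0$ and by $\sum_q\delta_{pq}=0$ for each $p$. With indices $i$ modulo $3$, the identification is
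\[\delta_{i+1,i+2}=a_i-b_i,\qquad \delta_{i4}=b_{i+2}-a_{i+1},\qquad \delta_{i5}=b_{i+1}-a_{i+2},\]
together with $\delta_{45}=\sum(a_i-b_i)$.
\end{proof}

Let $E_0\subset E$ be the set of six edges which avoid $a_3$. A $4$-cycle $K\subset E$ spans a $3$-dimensional space $U_K\subset L_\bQ$, with an alternating relation $\sum_{t\in K}\pm v_t=0$. Sums over $K$ written with $\pm$ always carry these signs. We fix a generator $\omega_K$ of $\bigwedge^3U_K$. For distinct edges $s,t$ we define $U_{st}\subset L_\bQ$ as follows. If they are disjoint, it is the span of $v_s$ and $v_t$. If they share a vertex, it is the span of the three edges at that vertex.

\subsection{A parity obstruction}\label{parity}
We call a symmetric bilinear map $\mu:L/2L\times L/2L\to L/2L$ \emph{idempotent} if $\mu(v,v)=v$ for all $v$.

\begin{lemma}\label{vankampen}
There are no endomorphisms $A_s$ of $L$, indexed by $s\in E_0$, with all of the following properties.
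\begin{enumerate}
\item[(a)] $A_sv_t+A_tv_s\in U_{st}$ for distinct $s,t\in E_0$.
\item[(b)] $\sum_{t\in K}\pm A_tv_r\in U_K+\bQ v_r$ for each $4$-cycle $K\subset E_0$ and each $r\in E\setminus E_0$.
\item[(c)] There is an idempotent $\mu$ such that $A_sv\equiv\mu(v_s,v)\pmod 2$ for all $s$ and $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that they exist. Let $*$ be the coordinatewise product on $(\bZ/2\bZ)^6$. The map $\mu_0(v,v')=v*v'+\deg(v*v')a_1$ is idempotent, so $\mu-\mu_0$ is alternating. Lift it to an alternating map $\rho:L\times L\to L$. Replacing $A_s$ by $A_s-\rho(v_s,-)$ preserves (a) and (b), so we may assume that $\mu=\mu_0$.

Let $s,t$ be distinct edges, not both outside $E_0$, and let $\xi\in L^\vee$ vanish on $U_{st}$. Put
\[c(s,t;\xi)=\xi(A_sv_t)\ \text{ if }s\in E_0,\qquad c(s,t;\xi)=-\xi(A_tv_s)\ \text{ if }s\notin E_0 .\]
These integers are antisymmetric in $s,t$ by (a). By (c), they are even if $s,t$ are disjoint, and congruent to $\xi(p-a_1)$ modulo $2$ if $s,t$ meet at the vertex $p$. Moreover, for a $4$-cycle $K$ not containing $s$ we have
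\begin{equation}\label{eqn:cycle}
\sum_{t\in K}\pm c(s,t;\xi)=0\qquad\text{if }s\in E_0\text{ or }K\subset E_0,
\end{equation}
whenever all terms are defined. This is linearity of $A_s$ if $s\in E_0$, and is (b) otherwise.

For a vertex $w$, let $w^*\in L^\vee$ be its coordinate function. For $s=ij$ put $\xi_s=a_i^*+b_j^*$. Apply \eqref{eqn:cycle} to $s$, $\xi_s$ and the $4$-cycle disjoint from $s$, and sum over all $s\in E$. Every term is even, so signs may be ignored modulo $4$. If $s,t$ are disjoint, then $-(\xi_s+\xi_t)$ is the sum of the $w^*$ for the two remaining vertices. Hence
\begin{equation}\label{eqn:sum}
\sum_wS_w\equiv0\pmod4,\qquad S_w:=\sum c(s,t;w^*),
\end{equation}
where $S_w$ is a sum over the six unordered pairs of disjoint edges avoiding $w$.

Fix $w$, and let $p,q$ be the other two vertices on its side, named so that $p\neq a_3$. Let $s_j$ and $t_j$ ($j\in\bZ/3\bZ$) be the edges from $p$ and from $q$ to the $j$-th vertex on the other side. If $s_j\notin E_0$, then the $4$-cycle $\{s_{j\pm1},t_{j\pm1}\}$ lies in $E_0$. So \eqref{eqn:cycle} applies to $s_j$ and this cycle, and gives
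\[c(s_j,t_{j+1};w^*)-c(s_j,t_{j-1};w^*)=c(s_j,s_{j+1};w^*)-c(s_j,s_{j-1};w^*).\]
Summing over $j$, we find
\[S_w\equiv2\sum_jc(s_j,s_{j+1};w^*)\equiv2w^*(p-a_1)\pmod 4 .\]
Thus $S_{a_1}\equiv2$, and $S_w\equiv0$ for $w\neq a_1$. This contradicts \eqref{eqn:sum}.
\end{proof}

\subsection{A lemma on trivectors}\label{linalg}
Recall that an element $\eta$ of an exterior algebra is divisible by a vector $v\neq0$ if and only if $v\wedge\eta=0$.

\begin{lemma}\label{wall}
Let $\psi:L_\bQ\to\bigwedge^2L_\bQ$ be linear and let $s\in E$.
\begin{enumerate}
\item Let $K$ be a $4$-cycle containing $s$. If $v_t\wedge\psi(v_t)$ is divisible by $v_s$ for all $t\in K$, then $\omega_K\wedge\psi(v_s)=0$.
\item Suppose that $v_t\wedge\psi(v_t)$ is divisible by $v_s$ for all $t\in E$. If $v_s\wedge\psi(v_s)$ is divisible by $v_{t_0}$ for some edge $t_0\neq s$, then it lies in $\bigwedge^3U_{st_0}$.
\end{enumerate}
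\end{lemma}
\begin{proof}
(1) For $t\in K\setminus\{s\}$ we have $v_s\wedge v_t\wedge\psi(v_t)=0$, and hence $\omega_K\wedge\psi(v_t)=0$. Now use $\sum_{t\in K}\pm\psi(v_t)=0$.

(2) Say $s=11$. The vectors $v_{12},v_{13},v_{21},v_{31}$ form a basis of $L_\bQ/\bQ v_s$. By (1), the image of $\psi(v_s)$ is killed by wedging with $v_{1l}\wedge v_{k1}$ for all $k,l\in\{2,3\}$. It is therefore of the form $\alpha\,v_{12}\wedge v_{13}+\beta\,v_{21}\wedge v_{31}$. Being divisible by $v_{t_0}$, it is decomposable, so $\alpha\beta=0$. Thus $v_s\wedge\psi(v_s)$ is a multiple of the product of the three edges at one endpoint of $s$. If it is nonzero, then $t_0$ must be one of these edges.
\end{proof}

\section{Multitwists and the minimal class}\label{multitwists}

We attach a trivector to a simple closed curve in \S\ref{morita}. In \S\ref{fans} we use it to show that certain systems of multitwists cannot come from curves of odd class.

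\subsection{The trivector of a simple closed curve}\label{morita}
Let $\Sigma$ be a finite disjoint union of closed oriented surfaces of positive genus, each with one marked point. Let $\Mod(\Sigma)$ be the product of their pointed mapping class groups, and put $H_\Sigma=H_1(\Sigma,\bZ)$. We normalize the intersection form so that the right Dehn twist $T_c$ acts by $1+N_c$. In wedge and intersection products, a loop stands for its homology class.

On each component, remove a disc around the marked point. The fundamental group is then free on standard generators $\alpha_i,\beta_i$, with boundary word $\zeta=\prod\alpha_i\beta_i\alpha_i^{-1}\beta_i^{-1}$. Define a map $\ell$ from this group to $\bigwedge^2H_\Sigma$ by
\[\ell(\alpha_i)=\alpha_i\wedge\beta_i,\qquad\ell(\beta_i)=-\alpha_i\wedge\beta_i,\qquad\ell(\gamma\gamma')=\ell(\gamma)+\ell(\gamma')+\gamma\wedge\gamma' .\]
Conjugating $\gamma$ changes $\ell(\gamma)$ by an element of $\gamma\wedge H_\Sigma$, and $\ell(\gamma^{-1})=-\ell(\gamma)$. Hence $c\wedge\ell(c)$ depends only on the unoriented simple closed curve $c$. When we write $\ell(c)$ alone, we have chosen a based representative. The next lemma is essentially contained in \cite{Mor,Mas,KK}, and we include the proof for convenience.

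\begin{lemma}\label{johnson}
\begin{enumerate}
\item Let $\varphi$ be a diffeomorphism fixing the removed discs pointwise. There is $\tau\in\bigwedge^3H_{\Sigma,\bQ}$ such that $\ell(\varphi\gamma)=\varphi_*\ell(\gamma)+\iota_{\varphi\gamma}\tau$ for all $\gamma$.
\item If $c,d$ are disjoint simple closed curves, then $N_d(c\wedge\ell(c))=N_c(d\wedge\ell(d))$.
\item Let $W\subset H_\Sigma$ consist of all the $\alpha_i$, $\beta_i$ and $\alpha_i+\beta_i$. For $y\in H_\Sigma$,
\[\iota_y\ell(\gamma)\equiv(y\cdot\gamma)\gamma+\sum_{w\in W}(w\cdot\gamma)(w\cdot y)w,\qquad\sum_{w\in W}(w\cdot y)w\equiv y\pmod2 .\]
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\Sigma$ is connected.

(1) Let $\mathfrak n$ be the free $3$-step nilpotent Lie algebra on $H_{\Sigma,\bQ}$, with the Campbell--Hausdorff group law. Define a homomorphism $\theta$ from the free group to $\mathfrak n$ by
\[\theta(\alpha_i)=\alpha_i+\tfrac12[\alpha_i,\beta_i],\qquad\theta(\beta_i)=\beta_i-\tfrac12[\alpha_i,\beta_i].\]
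Its part of degree $2$ is $\ell/2$. The group commutator of $x,y\in\mathfrak n$ is $[x,y]+\frac12[x+y,[x,y]]$, which gives $\theta(\zeta)=\sum[\alpha_i,\beta_i]$ exactly. The automorphism of $\mathfrak n$ induced by $\varphi$ through $\theta$ fixes this element, and so does the graded automorphism $\varphi_*$. Their quotient has the form $x\mapsto x+t(x)+\cdots$, with $t:H_{\Sigma,\bQ}\to\bigwedge^2H_{\Sigma,\bQ}$, and
\[\sum_i\big([t(\alpha_i),\beta_i]+[\alpha_i,t(\beta_i)]\big)=0 .\]
The kernel of the bracket on $H_{\Sigma,\bQ}\otimes\bigwedge^2H_{\Sigma,\bQ}$ is $\bigwedge^3H_{\Sigma,\bQ}$. Hence $2t(x)=\iota_x\tau$ for a trivector $\tau$.

(2) The two sides are $c\wedge d\wedge\iota_d\ell(c)$ and $d\wedge c\wedge\iota_c\ell(d)$. Both vanish if $c,d$ are homologically dependent. Otherwise there is a $\varphi$ carrying $\alpha_1,\alpha_2$ to $c,d$, up to free homotopy. By (1), $\iota_d\ell(c)\equiv\iota_d\iota_c\tau$ modulo $c$, and $\iota_c\ell(d)\equiv\iota_c\iota_d\tau$ modulo $d$. The assertion follows.

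(3) In the first congruence, the two sides satisfy the same product rule in $\gamma$ and agree on generators. The second is checked on a basis.
\end{proof}

\subsection{Fans of multitwists}\label{fans}
Keep $L\subset H$ as in Lemma \ref{lattice}. Let $p:H_\Sigma\to H$ be a homomorphism, and let $p^*:H\to H_\Sigma$ be its adjoint. We say that $\varphi\in\Mod(\Sigma)$ \emph{lies over} $g\in\mathrm{Sp}(H)$ if $p\varphi_*=gp$. Let $e_s$ be the standard basis of $\bR^{E_0}$.

\begin{proposition}\label{criterion}
Suppose that $pp^*$ is multiplication by an integer $m$. Suppose given a finite rational fan with support $\bR_{\geq0}^{E_0}$ and, for each maximal cone $\sigma$, disjoint simple closed curves $c_i\subset\Sigma$ and rational linear forms $n_i$ on $\bR^{E_0}$ which are nonnegative on $\sigma$. For sufficiently divisible $w\in\bZ^{E_0}$ put $T_\sigma(w)=\prod_iT_{c_i}^{n_i(w)}$. Assume the following.
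\begin{enumerate}
\item[(i)] $T_\sigma(w)$ lies over $1+\sum_{s\in E_0}w_sN_s$.
\item[(ii)] For each $\sigma$ and each $r\in E\setminus E_0$, some mapping class fixes all the oriented curves $c_i$ and lies over $1+kN_r$ with $k\neq0$.
\item[(iii)] Any two maximal cones are joined by a chain in which consecutive cones $\sigma,\sigma'$ share a facet, and $T_\sigma=T_{\sigma'}$ on that facet.
\end{enumerate}
Then $m$ is even.
\end{proposition}
\begin{proof}
Suppose that $m$ is odd. We construct endomorphisms forbidden by Lemma \ref{vankampen}. Fix a projection $\pr:H\to L$ and extend it to exterior powers. For $\eta\in\bigwedge^3H_\bQ$ and $v\in L_\bQ$ put $\psi_\eta(v)=\pr(\iota_v\eta)$, so that $\pr(N_t\eta)=v_t\wedge\psi_\eta(v_t)$.

\smallskip
\emph{Step 1: trivectors attached to a cone.} Fix $\sigma$. By (i), we have
\begin{equation}\label{eqn:equiv}
p\circ\sum_in_i(e_s)N_{c_i}=N_s\circ p\qquad(s\in E_0)
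\end{equation}
on $H_\Sigma$, and hence on its exterior powers. For $s\in E_0$ define
\[\nu_s^\sigma=\sum_in_i(e_s)\,p\big(c_i\wedge\ell(c_i)\big).\]

For every $t\in E$ there is a mapping class $\varphi$ which fixes the oriented $c_i$ and lies over $1+kN_t$ with $k\neq0$. This is (ii) if $t\notin E_0$, and otherwise we take $T_\sigma(ke_t)$. Lemma \ref{johnson}(1) gives a trivector $\tau$ with
\begin{equation}\label{eqn:fixed}
\ell(c_i)\equiv\varphi_*\ell(c_i)+\iota_{c_i}\tau\pmod{c_i\wedge H_{\Sigma,\bQ}} .
\end{equation}
Wedge with $n_i(e_s)c_i$, sum over $i$ and apply $p$. The result is $kN_t\nu_s^\sigma+N_s(p\tau)=0$. For $t\notin E_0$ we define $\nu_t^\sigma=-p\tau/k$. Then
\begin{equation}\label{eqn:sym}
N_t\nu_s^\sigma=N_s\nu_t^\sigma\qquad(s\in E_0,\ t\in E).
\end{equation}
For $t\in E_0$, this identity follows from Lemma \ref{johnson}(2) and \eqref{eqn:equiv}.

\smallskip
\emph{Step 2: crossing a wall.} We claim that the following are independent of $\sigma$:
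\begin{enumerate}
\item[(A)] the class of $\pr(N_t\nu_s^\sigma)$ modulo $\bigwedge^3U_{st}$, for distinct $s,t\in E_0$;
\item[(B)] the element $\omega_K\wedge\psi_{\nu_r^\sigma}(v_t)$, for a $4$-cycle $K\subset E_0$, $t\in K$ and $r\in E\setminus E_0$.
\end{enumerate}
Let $\sigma,\sigma'$ be consecutive cones in (iii), with common facet in the hyperplane $\sum h_sw_s=0$. Put $\eta_t=\nu_t^\sigma-\nu_t^{\sigma'}$ for $t\in E$. A multitwist determines its essential curves and their exponents \cite[\S3.3]{FM}, so $\sum w_s\eta_s$ vanishes on the hyperplane. Hence there is a single trivector $\eta$ with $\eta_s=h_s\eta$ for all $s\in E_0$. Put $P_t=\pr(N_t\eta)$. By \eqref{eqn:sym},
\begin{equation}\label{eqn:jump}
h_sP_t=v_s\wedge\psi_{\eta_t}(v_s)\qquad(s\in E_0,\ t\in E).
\end{equation}
In particular, if $h_s\neq0$, then every $P_t$ is divisible by $v_s$.

The jump in (A) is $h_sP_t=h_tP_s$. If it is nonzero, then $h_s$ and $h_t$ are both nonzero, and Lemma \ref{wall}(2) for $\psi_\eta$ gives $P_s\in\bigwedge^3U_{st}$.

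The jump in (B) is $\omega_K\wedge\psi_{\eta_r}(v_t)$. If $h_t=0$, it vanishes by \eqref{eqn:jump}. If $h_t\neq0$, then $v_{t'}\wedge\psi_{\eta_r}(v_{t'})=h_{t'}P_r$ is divisible by $v_t$ for every $t'\in K$, and the jump vanishes by Lemma \ref{wall}(1). This proves the claim.

\smallskip
\emph{Step 3: integrality at a coordinate ray.} Fix $s\in E_0$ and a maximal cone $\sigma_s$ containing $e_s$. In this step we use only the curves of $\sigma_s$ with $n_i(e_s)>0$. Equation \eqref{eqn:equiv} says that
\[\sum_in_i(e_s)\,p(c_i)\otimes c_i=v_s\otimes p^*v_s .\]
Applying $1\otimes p$ gives $\sum n_i(e_s)\,p(c_i)\otimes p(c_i)=m\,v_s\otimes v_s$. By positivity, $p(c_i)=k_iv_s$ for some $k_i$. It follows that $\sum n_i(e_s)k_ic_i=p^*v_s$. Disjoint simple closed curves span a primitive sublattice of $H_\Sigma$, so there are also \emph{integers} $d_i$ with $\sum d_ic_i=p^*v_s$. Define
\[\gamma_s=\sum_id_i\,p\ell(c_i)\in{\textstyle\bigwedge^2}H,\qquad A_sv=\pr(\iota_v\gamma_s)\quad(v\in L).\]

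Put $\rho_i=n_i(e_s)k_i-d_i$ and $G=\sum\rho_i\,p\ell(c_i)$, so that $\nu_s^{\sigma_s}=v_s\wedge(\gamma_s+G)$. Since $\sum\rho_ic_i=0$, Equation \eqref{eqn:fixed} shows that $N_tG\in v_s\wedge H_\bQ$ for all $t\in E$. Therefore
\begin{equation}\label{eqn:ray}
\pr(N_t\nu_s^{\sigma_s})=v_s\wedge v_t\wedge A_sv_t\qquad(t\in E).
\end{equation}

\smallskip
\emph{Step 4: the contradiction.} For distinct $s,t\in E_0$, compare (A) on $\sigma_s$ and on $\sigma_t$. By \eqref{eqn:sym} and \eqref{eqn:ray}, we get $v_s\wedge v_t\wedge(A_sv_t+A_tv_s)\in\bigwedge^3U_{st}$. This is property (a) of Lemma \ref{vankampen}.

On $\sigma_t$, the same two equations show that the element in (B) equals $\omega_K\wedge v_r\wedge A_tv_r$. On any one cone, the signed sum of these elements over $t\in K$ is zero, because $\psi_{\nu_r^\sigma}$ is linear. This is property (b).

Finally, define
\[\mu(v,v')=\pr\,p\Big(\sum_{w\in W}(w\cdot p^*v)(w\cdot p^*v')w\Big)\bmod2 .\]
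This map is symmetric and bilinear. By Lemma \ref{johnson}(3), $\mu(v,v)=\pr(pp^*v)=v$, since $m$ is odd. For $v\in L$ and the curves of Step 3, we have $p^*v\cdot c_i=k_i(v\cdot v_s)=0$. So the same lemma gives
\[A_sv=\pr\,p\Big(\sum_id_i\,\iota_{p^*v}\ell(c_i)\Big)\equiv\mu(v_s,v)\pmod2 .\]
This is property (c), and we have contradicted Lemma \ref{vankampen}.
\end{proof}

\section{Stable irrationality in special families}\label{irrationality}

The goal of this section is the following criterion. We prove it in \S\ref{pflocal} and apply it to divisors in \S\ref{divisors}.

\begin{theorem}[A local criterion]\label{local}
Let $Z\subset\bP^{34}$ be an irreducible closed subvariety containing $X_\lambda$ for some $\lambda\neq0$. Suppose that for every set $J$ of at most eight nodes of $X_\lambda$, the germ $Z\cap\{u_s=0:s\in J\}$ at $X_\lambda$ has codimension $|J|$ in $Z$. Then for very general $X\in Z$, no odd multiple of the minimal class of $JX$ is algebraic.
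\end{theorem}

\subsection{From families of curves to fans of multitwists}\label{pflocal}
\begin{proof}[Proof of Theorem \ref{local}]
We assume the contrary and produce the data of Proposition \ref{criterion} with $m$ odd.

\smallskip
\emph{Step 1: a family of curves.} If an odd multiple of the minimal class is algebraic, then some odd multiple is effective: add a complete intersection of high multiples of $\Theta$ containing the negative part. The relative Hilbert scheme has countably many components. So there are a dense Zariski open set $Z^\circ\subset Z$, a finite \'etale cover $Z'\to Z^\circ$, and families of smooth pointed curves over $Z'$ with nonconstant maps to the intermediate Jacobians, whose total class is an odd multiple of the minimal class. Let $\Sigma$ be the disjoint union of their fibres. The induced map $p:H_\Sigma\to H$ is monodromy equivariant, and the condition on the class says that $pp^*=m$ with $m$ odd.

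Let $B$ be an irreducible component of the analytic germ of $Z$ at $X_\lambda$, and put $n=\dim B$ and $u=(u_s)_{s\in E_0}$. By hypothesis we can choose functions $z=(z_1,\dots,z_{n-6})$ and representatives such that
\[(u,z):B\longrightarrow\Delta^6\times\Delta^{n-6}\]
is finite and surjective, with $X_\lambda$ the only point over the origin. After shrinking, there is a holomorphic function $\Phi(u,z)\neq0$, divisible by the six $u_s$, such that the part of $B$ over $U=\{\Phi\neq0\}$ is \'etale over $U$ and lies in $Z^\circ$. A component of the pullback of $Z'$ is then a finite covering of $U$. It corresponds to a subgroup $\pi'\subset\pi_1(U)$ of finite index, with a monodromy homomorphism $\pi'\to\Mod(\Sigma)$.

\smallskip
\emph{Step 2: the fan.} Write $\Phi=\sum_k\Phi_k(z)u^k$. Take a smooth fan with support $\bR_{\geq0}^{E_0}$ which refines the normal fan of the Newton polyhedron of $\Phi$ in the variables $u$. It defines a toric modification of $\bC^6$. A maximal cone $\sigma$ determines a fixed point $o_\sigma$ and a vertex $k(\sigma)$ of the polyhedron. On the chart of $\sigma$, the function $\Phi/u^{k(\sigma)}$ is holomorphic and takes the value $\Phi_{k(\sigma)}(z)$ at $(o_\sigma,z)$.

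Let $B_0$ be the reduced space $B\cap\{u=0\}$. Choose a hypersurface complement $\Omega\subset\Delta^{n-6}$ such that no $\Phi_{k(\sigma)}$ vanishes on $\Omega$, $B_0$ is \'etale over $\Omega$, and no $u_t$ with $t\notin E_0$ vanishes on the part of $B_0$ over $\Omega$. Fix $z_0\in\Omega$. Near $(o_\sigma,z_0)$, the set $U$ is the complement of the toric boundary. So for a point $u^\sigma$ of the torus close to $o_\sigma$, the orbit of $(u^\sigma,z_0)$ under the compact torus lies in $U$.

Suppose that $\sigma$ and $\sigma'$ share a facet. The facet corresponds to a $1$-dimensional orbit joining $o_\sigma$ to $o_{\sigma'}$. On this orbit, $\Phi/u^{k(\sigma)}$ has finitely many zeros for $z=z_0$. Choose a path in the orbit avoiding them, and push it slightly into the torus. This gives a path from $(u^\sigma,z_0)$ to $(u^{\sigma'},z_0)$. It stays in $U$ when rotated by the compact subtorus belonging to the facet, since that subtorus fixes the orbit pointwise.

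Use these paths along a spanning tree of the adjacency graph of the maximal cones. We obtain homomorphisms
\[j_\sigma:\bZ^{E_0}\longrightarrow\pi_1(U)\]
with a common base point, and $j_\sigma=j_{\sigma'}$ on the common facet for each edge of the tree. For sufficiently divisible $w$ we have $j_\sigma(w)\in\pi'$, and we let $T_\sigma(w)$ be its monodromy. Then (iii) holds.

\smallskip
\emph{Step 3: the multitwists.} If $w$ generates a ray of $\sigma$, then $j_\sigma(w)$ goes around a punctured holomorphic disc in $U$. By stable reduction, a sufficiently divisible multiple of $w$ has as monodromy a product of right Dehn twists along disjoint curves. The six multitwists obtained from the rays of $\sigma$ commute. Hence their curves are pairwise disjoint or equal \cite[\S\S3.2--3.3]{FM}. It follows that $T_\sigma(w)=\prod T_{c_i}^{n_i(w)}$, for distinct disjoint essential curves $c_i$ and nonzero rational linear forms $n_i$ which are nonnegative on $\sigma$.

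Our paths single out a point of $B$ over $(u^\sigma,z_0)$. As $u^\sigma$ tends to $o_\sigma$, it tends to a point $b\in B_0$ over $z_0$. Along the lift of $j_\sigma(w)$, the functions $u_t$ with $t\notin E_0$ stay close to their nonzero values at $b$, and so have winding number zero. This proves (i).

\smallskip
\emph{Step 4: the other three nodes.} Fix $\sigma$ and $r\in E\setminus E_0$, and let $Y$ be the irreducible component of $B_0$ containing $b$. It has dimension $n-6$ and surjects onto $\Delta^{n-6}$, so it contains $X_\lambda$. By hypothesis, $Y\cap\{u_r=0\}$ has dimension $n-7$, and its general point lies on no other divisor $\{u_t=0\}$ with $t\notin E_0$. Take a small disc in $Y$ centred at such a point, which lies over $\Omega$ away from its centre. Joining its boundary to $b$ gives a loop in the part of $Y$ over $\Omega$. Along this loop $u_r$ has nonzero winding number, and the other $u_t$ with $t\notin E_0$ have winding number zero.

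Let $g$ be the image of this loop in $\Omega$. For $u^\sigma$ close enough to $o_\sigma$, the product of $g$ with the compact torus orbit of $u^\sigma$ lies in $U$. Hence the loop $\{u^\sigma\}\times g$ commutes with the image of $j_\sigma$. A power of it lies in $\pi'$, and the lift of this power to $B$ is close to a power of the loop in $Y$. The $u_s$ with $s\in E_0$ are constant along it. Its monodromy $\varphi$ therefore lies over $1+kN_r$ with $k\neq0$. As $\varphi$ commutes with all the $T_\sigma(w)$, it permutes the $c_i$, and a power of $\varphi$ fixes each oriented $c_i$. This proves (ii).

Proposition \ref{criterion} now says that $m$ is even, which is a contradiction.
\end{proof}

\subsection{Divisors in the moduli space}\label{divisors}
\begin{proof}[Proof of Theorem \ref{main}]
We first show that the first hypothesis implies the second. Put $d=\deg I$ and $\lambda=\varepsilon^3$. The substitution $y_j\mapsto y_j/\varepsilon$ ($j=1,2$) turns $F_\lambda$ into
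\[G_\varepsilon=x_1x_2x_3-y_1y_2\big(y_1+y_2+\varepsilon(x_1+x_2+x_3)\big),\]
so $I(F_\lambda)=\lambda^{2d/5}I(G_\varepsilon)$. The form $G_0$ is equivalent to $x_1x_2x_3+y_1^3+y_2^3$, so $I(G_0)\neq0$. Thus the lowest term of $I(F_\lambda)$ has degree $2d/5$. Exchanging the $x_i$ with the $y_i$ gives $I(F_\lambda)=\pm\lambda^dI(F_{1/\lambda})$, so the highest term has degree $3d/5$.

Now suppose that $I(F_\lambda)$ has at least two terms. Then it has a root $\lambda_0\neq0$, and the hypersurface $Z=\{I=0\}\subset\bP^{34}$ contains $X_{\lambda_0}$ but not the nearby $X_\lambda$. Hence $Z$ does not contain the stratum $\{u_s=0:s\in J\}$, where $J$ consists of the nine nodes which persist in the pencil. If $\lambda_0=1$, the same holds for any nine nodes, since $Z$ is invariant under the automorphisms of the Segre cubic. All the strata are smooth, and each one with $|J|\leq8$ contains one with $|J|=9$. So $Z$ meets them properly, and Theorem \ref{local} applies. The last assertion follows from Voisin's criterion \cite{Voi17}.
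\end{proof}

\begin{corollary}\label{stablybir}
Let $X$ be a very general member of a divisor as in Theorem \ref{main}, and let $X'$ be a smooth projective variety stably birational to $X$. Then $JX$ is an isogeny factor of $J^3(X')$. In particular, $b_3(X')\geq10$.
\end{corollary}
\begin{proof}
Since its minimal class is not algebraic, $X$ has no cohomological decomposition of the diagonal \cite{Voi17}. Voisin \cite[Prop.~1.6]{Voi26} shows that a rationally connected threefold with this property and with torsion-free $H^3$ admits a nonzero homomorphism $JX\to J^3(X')$. By Theorem \ref{mainNL}, $JX$ is simple.
\end{proof}

\section{Cubic threefolds with an involution as the largest Hodge loci}\label{hodge}

In this section we prove Theorem \ref{mainNL}. We set up the infinitesimal computation and treat simple intermediate Jacobians in \S\ref{ivhs}. Elliptic curves are treated in \S\ref{elliptic}, and abelian surfaces in \S\ref{surface}.

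\subsection{The infinitesimal condition}\label{ivhs}
By \cite[\S1]{CMZ}, cubics with an involution of Eckardt type and of non-Eckardt type have equations
\[f(x_1,\dots,x_4)+l(x_1,\dots,x_4)y^2\qquad\text{and}\qquad g(x_1,x_2,x_3)+\sum_ix_iq_i(y_1,y_2),\]
respectively. They form irreducible closed loci of dimensions $7$ and $6$, and the involution splits off an elliptic curve, respectively an abelian surface \cite{CZ,CMZ}. So only the bounds and the ``only if'' statements need proof.

For a smooth cubic $X=V(F)$, let $R=\bigoplus R_i$ be the Jacobian ring, $V=R_1$ the space of linear forms, and $J\subset\Sym^2V$ the span of the partial derivatives of $F$. We use Griffiths' description of the period map (see \cite{CMP}). The Kuranishi space of $X$ has tangent space $R_3$, and $V\cong H^{2,1}(X)$ by $y\mapsto\Res(y\Omega/F^2)$, where $\Omega$ is now the standard twisted $4$-form on $\bP^4$. The period map is an immersion. Its differential sends $G\in R_3$ to the form $(x,y)\mapsto Gxy\in R_5\cong\bC$, and the pairing $R_2\times R_3\to R_5$ is perfect.

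After a generically finite base change, the endomorphisms of the very general intermediate Jacobian over $Z$ extend to the family. We work at a general point $X$, and let $T\subset R_3$ be the tangent space to the family. A pair of complementary abelian subvarieties gives a splitting $V=V'\oplus V''$, and $T$ is orthogonal to the image of $V'V''$ in $R_2$. With $k=\dim V'$, we get
\begin{equation}\label{eqn:bound}
\dim Z\leq10-k(5-k)+\dim(J\cap V'V''),
\end{equation}
with equality only if $T=(V'V'')^\perp$.

\begin{proof}[Proof of Theorem \ref{mainNL}(3)]
By Albert's classification, $\End(JX)\otimes\bQ$ is a totally real quintic field, a CM field of degree $10$, or an imaginary quadratic field. The corresponding families of abelian varieties have dimensions $5$, $0$ and $ab$ with $a+b=5$ \cite[Ch.~5 and 9]{BL}. So if $\dim Z>5$, then $\dim Z=6$ and $V=V_+\oplus V_-$, with eigenspaces of dimensions $2$ and $3$. The annihilator of $T$ in $\Sym^2V$ has dimension $9$, and contains both $J$ and $\Sym^2V_+\oplus\Sym^2V_-$. Hence $J\subset\Sym^2V_+\oplus\Sym^2V_-$, so $F$ is the sum of a binary and a ternary cubic. Such cubics have only one modulus, a contradiction.
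\end{proof}

\subsection{Intermediate Jacobians containing an elliptic curve}\label{elliptic}
\begin{proof}[Proof of Theorem \ref{mainNL}(1)]
Let $V'=\langle x_0\rangle$. The quadrics in $J$ have no common zero on the hyperplane $x_0=0$, so $\dim(J\cap x_0V)\leq1$. By \eqref{eqn:bound}, $\dim Z\leq7$. Suppose that equality holds. Then for a unique point $o\in\bP^4$ we have $\partial_oF=x_0l$ with $0\neq l\in V''$. Moreover $T=(x_0V'')^\perp$ contains $lR_2$, because $x_0l=0$ in $R$.

Suppose that $F(o)\neq0$. Since $\partial_oF$ has rank $2$, completing the cube gives
\[F=x^3+xy^2+g(y,z_1,z_2,z_3),\qquad\partial_oF=3x^2+y^2,\]
and $l$ is a multiple of $y\pm\sqrt{-3}\,x$. The nearby members of the family can be written in the same form. Hence $T$ lies in the image of $\bC[y,z]_3$. Now
\[R/(y)=\bC[x]/(x^2)\otimes S,\]
where $S$ is the quotient of $\bC[z_1,z_2,z_3]$ by four conics, so that $S_2\neq0$. The image of $T$ in $R/(y)$ lies in $S_3$, while the image of $l\cdot\bC[z]_2$ is $xS_2$. This is a contradiction.

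Thus $F(o)=0$, and we may write $F=y^2m+yq+f$, where $\partial_o=\partial/\partial y$ and $m,q,f$ are forms in the other four variables. Smoothness gives $m\neq0$. Since $2ym+q$ is reducible, $m$ divides $q$. Completing the square in $y$ shows that $X$ has an involution of Eckardt type.
\end{proof}

\subsection{Intermediate Jacobians containing an abelian surface}\label{surface}
\begin{proof}[Proof of Theorem \ref{mainNL}(2)]
Let $V'=\langle y_1,y_2\rangle$, and write $(y)$ for the ideal that it generates. Let $\Pi$ be the plane $y_1=y_2=0$, and let $P$ be the space of constant vector fields $\partial$ with $\partial F\in(y)$. The quadrics in $J$ have no common zero on $\Pi$, so $\dim P\leq2$. By \eqref{eqn:bound}, $\dim Z\leq6$.

Suppose that equality holds. Then $\dim P=2$ and $T=(V'V'')^\perp$. The ring $S=R/(y)$ is a complete intersection of three conics, with socle in degree $3$. The fibre through $X$ of the period map of the abelian surface has tangent space $(V'V)^\perp$, and the subbundle $V'\subset H^3(X,\bC)$ is flat along this fibre. We use this flatness to obtain equations on $F$.

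Let $\partial_1,\partial_2$ be a basis of $P$, and write $\partial_jF=\sum_lM_{jl}y_l$ with linear forms $M_{jl}$. Let $M^\#$ be the adjugate of $M$ and put $\delta=\det M$. Then $y_l\delta=\sum_kM^\#_{lk}\partial_kF$. So for every linear form $m$, the class $m\delta$ is tangent to the fibre. Choose an arc $F_t$ in the fibre with this tangent vector, in coordinates such that both classes $\Res(y_l\Omega/F_t^2)$ are flat. Then $\dot F=m\delta+b(F)$ for a linear vector field $b$, and
\[y_l\dot F=a_l(F),\qquad a_l=m\sum_kM^\#_{lk}\partial_k+y_lb .\]
By Griffiths' reduction of the pole order, the derivative of $\Res(y_l\Omega/F_t^2)$ is $-\Res(\dv(a_l)\Omega/F^2)$. Hence $\dv a_l=0$, which gives
\[b(y_l)\equiv-\sum_k\partial_k(mM^\#_{lk})\pmod{(y)} .\]
On the other hand, $\dim P=2$ along the arc, so $\partial_j\dot F=0$ in $S$. In $S$ we also have $\partial_j(b(F))=\sum_lM_{jl}b(y_l)$. Using $MM^\#=\delta\cdot\mathrm{Id}$, we obtain in $S$
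\[0=\partial_j(m\delta)-\sum_{k,l}M_{jl}\,\partial_k(mM^\#_{lk})=m\,n_j,\qquad n_j:=\sum_{k,l}(\partial_kM_{jl})M^\#_{lk}.\]
This holds for every $m$, and $S$ has no socle in degree $1$. Therefore
\begin{equation}\label{eqn:flat}
n_1\equiv n_2\equiv0\pmod{(y)} .
\end{equation}
We now distinguish three cases, according to the position of the line $\bP(P)$. In each case we choose the basis $y_1,y_2$ and complementary coordinates $x_1,x_2,x_3$ conveniently.

\smallskip
\emph{Case 1: the line lies in $\Pi$.} Take $\partial_j=\partial/\partial x_j$. Then
\[F\equiv cx_3^3+y_1k_1(x)+y_2k_2(x)\pmod{(y)^2},\]
and $M_{jl}\equiv\partial_jk_l$ modulo $(y)$. Here $\partial_kM_{jl}=\partial_jM_{kl}$, so $n_j=\partial_j\delta$. By \eqref{eqn:flat}, $\delta$ is a multiple of $x_3^2$ modulo $(y)$. So the restrictions of $k_1,k_2$ to the line $x_3=y_1=y_2=0$ have zero Jacobian, and hence a common zero. This is a singular point of $X$, which is impossible.

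\smallskip
\emph{Case 2: the line meets $\Pi$ in a point.} Take $\partial_1=\partial/\partial x_1$ and $\partial_2=\partial/\partial y_1$. Then
\[F=g(x_2,x_3)+A(x)y_1^2+cy_1^3+y_2Q(x,y),\qquad
M=\begin{pmatrix}(\partial_1A)y_1&\partial_1Q\\2A+3cy_1&\partial_2Q\end{pmatrix}.\]
Smoothness of $X$ at the intersection point gives $\partial_1^2Q\neq0$. We compute
\[n_1\equiv-(\partial_1A)\,\partial_1Q-2A\,\partial_1^2Q\pmod{(y)} .\]
Its coefficient of $x_1$ is $-3(\partial_1A)\partial_1^2Q$. So \eqref{eqn:flat} gives first $\partial_1A=0$ and then $A=0$. Now $n_2\equiv-3c\,\partial_1Q$, so $c=0$. But then $X$ is singular where $x_2=x_3=y_2=Q=0$, which is again impossible.

\smallskip
\emph{Case 3: the line is disjoint from $\Pi$.} Take $\partial_j=\partial/\partial y_j$. Then $F=g(x)+q(x,y)+h(y)$, where $q$ is linear in $x$ and quadratic in $y$. Writing subscripts for derivatives in $y$, we may take $M_{jl}=q_{jl}+\frac12h_{jl}$. Equation \eqref{eqn:flat} becomes
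\[h_{j11}q_{22}-2h_{j12}q_{12}+h_{j22}q_{11}=0\qquad(j=1,2).\]
If $h$ is $y_1^3$ or $y_1^2y_2$, then $q_{22}=0$, and $X$ is singular at the point $x=0$, $y_1=0$. If $h=y_1^3+y_2^3$, then $q_{11}=q_{22}=0$, and
\[F=g(x)+m(x)y_1y_2+y_1^3+y_2^3 .\]
These equations depend on $13$ parameters, and $\mathrm{GL}_3$ acts on the smooth ones with finite stabilizers. So they have at most $4$ moduli, whereas $\dim Z=6$. Up to a change of the variables $y$, the only remaining possibility is $h=0$. Then $(x,y)\mapsto(x,-y)$ is an involution of $X$ of non-Eckardt type.
\end{proof}

\end{document}
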